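\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{slogan}[equation]{Slogan}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}
\newtheorem{explanation}[equation]{Explanation}
\newtheorem{example}[equation]{Example}
\newtheorem{nonexample}[equation]{Non-Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Csp}{\mathsf{Csp}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Universal Frobenius monoidal functors, with applications to the undecidability of diagrammatic coherence}
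\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the coherence problem for symmetric Frobenius monoidal functors. For a single functor, commutativity of formal diagrams is PSPACE-complete. If all variables have duals, it is equivalent to a decidable condition on the homotopy types of two graphs. If only some variables have duals, it is undecidable. It is also undecidable for a symmetric Frobenius monoidal endofunctor with no further structure.
\end{abstract}

\tableofcontents

\section{Introduction}

A coherence theorem for a class of functors says which diagrams built from the structure maps are bound to commute. For strong monoidal functors, and for pseudomorphisms far more generally, Gurski and Johnson \cite{GJ} answer this question by \emph{dissolution}: replace the constraints of the functor by identities, and compare the permutations or braids that remain. Their argument needs the constraints to be invertible.

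This paper treats symmetric \emph{Frobenius} monoidal functors. These have constraints in both directions,
\[
\mu\colon Fa\otimes Fb\to F(a\otimes b)
\quad\text{and}\quad
\delta\colon F(a\otimes b)\to Fa\otimes Fb,
\]
which satisfy the Frobenius laws but need not be mutually inverse. We show that this weakening makes coherence undecidable in general, and we solve the principal decidable cases.

\begin{example}\label{ex:main}
Let $F$ be a symmetric Frobenius monoidal functor, and write tensor products inside $F$ by juxtaposition. Each arrow below is $\delta\circ F(\sigma)\circ\mu$ for a transposition $\sigma$.
\begin{equation}\label{eq:square}
\begin{tikzcd}
F(abc)\otimes F(a'b'c') \arrow[r] \arrow[d] & F(a'bc)\otimes F(ab'c') \arrow[d]\\
F(ab'c)\otimes F(a'bc') \arrow[r] & F(a'b'c)\otimes F(abc')
\end{tikzcd}
\end{equation}
The two composites have the same underlying permutation, so the square commutes if $F$ is strong. It also commutes for every $F$ if the six objects have duals. In general it does not commute. The last two claims are proved in Section~\ref{sec:example}.
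\end{example}

\subsection*{General overview}

A \emph{formal morphism} is an expression built from symmetries and the constraints of $F$, applied to variable objects. Some variables may be declared \emph{dualizable}, and then their evaluation and coevaluation maps may also be used. The other variables are \emph{ordinary}. Two parallel formal morphisms are \emph{universally equal} if they agree for every $F$ and all values of the variables. Definition~\ref{defn:formal} gives the details.

Each formal morphism has a \emph{network}: a graph in which the copies of $F$ merge and split, together with the paths, called \emph{strands}, followed by the variables. Universal equality is generated by contracting edges. Ordinary strands direct the edges they use, and a contraction is forbidden if it would create a directed cycle. This restriction is the source of all our lower bounds.

\subsection*{Main applications}

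\begin{thm}[Undecidability of Frobenius Coherence]\label{thm:main1}
No algorithm decides whether two parallel formal morphisms for a symmetric Frobenius monoidal endofunctor are universally equal. This holds with a single variable, and with one of the two morphisms fixed.
\end{thm}

The theorem involves no duals, no generating morphisms, and no relations beyond the standard axioms. Our second statement classifies the problems for one functor $F\colon A\to B$, where $F$ cannot be applied to its own values.

\begin{thm}[Frobenius Coherence Trichotomy]\label{thm:main2}
Consider formal morphisms for one symmetric Frobenius monoidal functor, with a set $G$ of ordinary variables and a set $H$ of dualizable variables.
\begin{enumerate}
\item If $G=\emptyset$, two parallel formal morphisms are universally equal if and only if their networks are homotopy equivalent (Definition~\ref{defn:hty}). This condition is decidable.
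\item If $G\neq\emptyset$ and $H=\emptyset$, universal equality is PSPACE-complete.
\item If $G\neq\emptyset$ and $H\neq\emptyset$, universal equality is undecidable.
\end{enumerate}
\end{thm}

In particular, for endofunctors no computable translation into permutations or braids can both preserve and reflect commutativity. For one functor and ordinary variables, no such translation runs in polynomial time unless $\mathrm{P}=\mathrm{PSPACE}$.

\begin{slogan}
When every variable has a dual, a formal diagram for a symmetric Frobenius functor can be checked up to homotopy. Otherwise, checking it can require a search.
\end{slogan}

\subsection*{Main technical result}

The lower bounds use special networks $N(C)$, described by words $C$ called \emph{circuits}. The letters available are specified by a \emph{scheme}. There are two kinds of \emph{move} on circuits: a conditional swap of adjacent letters, and a Hurwitz move on a pair of transpositions.

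\begin{thm}[Circuit Coherence]\label{thm:circuit}
Let $C$ and $C'$ be circuits of the same scheme. Then $N(C)$ and $N(C')$ are related by contractions and their inverses if and only if $C$ and $C'$ are related by moves. Moreover, for each such chain of contractions and inverses, some sequence of moves induces the same isomorphism $H_1N(C)\to H_1N(C')$.
\end{thm}

Swaps can simulate changes of one bit in a solution of a Boolean formula, and this gives PSPACE-hardness. A Boolean formula can in turn control the Hurwitz moves, so that the sequences of moves from $C$ to itself act on homology through a prescribed finitely generated subgroup of a product of two free groups. A dualizable strand running around a loop records this action, and membership in such a subgroup can be undecidable. For an endofunctor, the object $F(I)$ supplies the dualizable strand.

\subsection*{Relation to literature}

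Coherence for lax monoidal functors is treated by Epstein \cite{Ep}, Lewis \cite{Le}, and Malkiewich--Ponto \cite{MP}. For Frobenius monoidal functors we follow Day--Pastro \cite{DP}; they are a special case of the linearly distributive functors of Cockett--Seely \cite{CS}.

Three works are closest to ours. McCurdy and Street \cite{MS} show that Frobenius functors preserve the value of a plane string diagram exactly when it is connected and simply connected. Langlois-R\'emillard and Stroi\'nski \cite{LRS} present the universal Frobenius functor on a plain monoidal category by generators and relations. Section~\ref{sec:networks} adapts these ideas to the symmetric case, and we claim no novelty for it. Our subject is the resulting word problem. Demirdilek, Reiher, and Schweigert \cite{DRS} prove that all formal diagrams commute for Frobenius functors between unitless linearly distributive categories. Their setting has no symmetry, and $\mu$ and $\delta$ refer to different tensor products, so the composites in \eqref{eq:square} cannot be formed.

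The idea of proving a coherence problem hard by a reduction from a reconfiguration problem comes from Heijltjes and Houston \cite{HH}, who treat units in multiplicative linear logic. Dawson, Par\'e, and Pronk \cite{DPP} obtain undecidability by freely adjoining adjoints to a suitably chosen category. Our source of undecidability is Mihailova's theorem \cite{Mi}, which was applied to Hurwitz equivalence in groups by Liberman and Teicher \cite{LT}. Its conversion to an orbit problem in $\ZZ^4$ follows Bogopolski, Martino, and Ventura \cite{BMV}.

We treat only the symmetric case. Our reductions do not settle the corresponding problems for braided Frobenius functors.

\subsection*{Outline}

Part I (Sections~\ref{sec:frob}--\ref{sec:strands}) defines formal morphisms and translates them into networks. Part II (Sections~\ref{sec:circuits} and~\ref{sec:lifting}) introduces circuits and proves Theorem~\ref{thm:circuit}.

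Part III contains the applications. Sections~\ref{sec:duals} and~\ref{sec:pspace} prove parts (1) and (2) of Theorem~\ref{thm:main2}. Sections~\ref{sec:control} and~\ref{sec:undec} prove part (3) and Theorem~\ref{thm:main1}. Section~\ref{sec:example} returns to Example~\ref{ex:main}.

\section*{Part I: Background}

\section{Frobenius monoidal functors}\label{sec:frob}

\begin{convention}
All monoidal categories are symmetric and strict, with unit $I$. Strictness costs nothing, since the structures below transport along symmetric monoidal equivalences. Homology has integer coefficients.
\end{convention}

\begin{defn}
A \emph{symmetric Frobenius monoidal functor}, or \emph{Frobenius functor} for short, is a functor $F$ with a symmetric lax monoidal structure $(\mu,\eta)$ and a symmetric oplax monoidal structure $(\delta,\varepsilon)$ such that
\begin{align*}
(1\otimes\mu_{b,c})(\delta_{a,b}\otimes1)&=\delta_{a,b\otimes c}\,\mu_{a\otimes b,c},\\
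(\mu_{a,b}\otimes1)(1\otimes\delta_{b,c})&=\delta_{a\otimes b,c}\,\mu_{a,b\otimes c}.
\end{align*}
\end{defn}

The object $F(I)$ is a commutative Frobenius algebra. It is therefore its own dual, with coevaluation $\delta\eta$ and evaluation $\varepsilon\mu$. Conversely, the constant functor at a commutative Frobenius algebra is a Frobenius functor.

\begin{notn}
For $u\colon a_1\otimes\dots\otimes a_m\to b_1\otimes\dots\otimes b_n$, write
\[
u^F=\delta\circ Fu\circ\mu\colon Fa_1\otimes\dots\otimes Fa_m\to Fb_1\otimes\dots\otimes Fb_n.
\]
Here $\mu$ and $\delta$ are iterated constraints. They are identities for one factor, and are $\eta$ and $\varepsilon$ for none. By the symmetry axioms, forming $u^F$ commutes with permuting the $a_i$ or the $b_j$.
\end{notn}

\begin{notn}
Let $\Sy(G,H)$ be the free symmetric monoidal category on objects $G\sqcup H$ together with a dual $d^*$ for each $d\in H$. We use its standard description, from coherence for symmetric and compact closed categories \cite{KL}. Objects are words in the variables and the $d^*$. Morphisms are classes of oriented one-dimensional cobordisms, with components labeled by variables, in which every component labeled in $G$ is an interval from source to target.
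\end{notn}

\begin{defn}\label{defn:formal}\
\begin{description}
\item[One functor:] Formal objects are expressions $F(w_1)\otimes\dots\otimes F(w_n)$ with $w_i\in\Sy(G,H)$. Formal morphisms are built, using $\circ$ and $\otimes$, from identities, symmetries, components of $\mu,\eta,\delta,\varepsilon$, and expressions $F(u)$ for morphisms $u$ of $\Sy(G,H)$. An \emph{interpretation} is a Frobenius functor $A\to B$, together with an object of $A$ for each variable and a dual for each dualizable one.
\item[An endofunctor:] Formal objects are built from variables using $I$, $\otimes$, and $F$. Formal morphisms are built from identities, symmetries, and components of $\mu,\eta,\delta,\varepsilon$, using $\circ$, $\otimes$, and $F$. An \emph{interpretation} is a Frobenius functor $A\to A$, together with an object of $A$ for each variable.
\end{description}
Parallel formal morphisms are \emph{universally equal} if they agree in every interpretation.
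\end{defn}

\section{Networks and the Frobenius classifier}\label{sec:networks}

A \emph{graph with boundary} is a finite graph with two disjoint lists of univalent vertices, the \emph{inputs} and \emph{outputs}. The edges at these vertices are \emph{legs}. All other vertices and edges are \emph{internal}. We require each leg to have an internal endpoint.

\begin{defn}
Let $B$ be a symmetric monoidal category. A \emph{$B$-network} is a graph with boundary, oriented without directed cycles, whose legs point away from the inputs and toward the outputs. Each edge is labeled by an object of $B$. Each internal vertex is labeled by a morphism from the tensor product of its incoming edges to that of its outgoing edges; reordering these edges composes the label with symmetries.

An internal edge $e\colon v\to v'$ is \emph{contractible} if it is the only directed path from $v$ to $v'$. Its \emph{contraction} collapses $e$ to a vertex, labeled by the composite along $e$ of the two old labels. The inverse operation is an \emph{expansion}. We write $\sim$ for the equivalence relation generated by contractions and isomorphisms.
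\end{defn}

For a Frobenius functor $F$ out of $B$, let $F[\Gamma]$ be the value \cite{JS} of the string diagram obtained from $\Gamma$ by replacing each edge label $b$ by $Fb$ and each vertex label $u$ by $u^F$.

\begin{lem}\label{lem:contraction}
If $\Gamma\sim\Gamma'$, then $F[\Gamma]=F[\Gamma']$.
\end{lem}
\begin{proof}
The ends of a contractible edge are consecutive in some ordering of the vertices compatible with the orientation. It therefore suffices to treat a network with these two internal vertices only. Grouping the other edges by the symmetry, associativity, and unit axioms, we may take the labels to be $u\colon a\to b\otimes e$ and $u'\colon e\otimes c\to d$. The first Frobenius law and naturality give
\begin{align*}
(1\otimes Fu')(1\otimes\mu)(\delta\otimes1)(Fu\otimes1)
&=(1\otimes Fu')\,\delta\mu\,(Fu\otimes1)\\
&=\delta\,F\bigl((1\otimes u')(u\otimes1)\bigr)\,\mu.\qedhere
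\end{align*}
\end{proof}

\begin{prop}\label{prop:classifier}
The $\sim$-classes of $B$-networks are the morphisms of a symmetric monoidal category $\Q B$. There is a Frobenius functor $\zeta\colon B\to\Q B$ for which $\zeta[\Gamma]$ is the class of $\Gamma$.
\end{prop}
\begin{proof}
Objects are lists of objects of $B$. Composition glues outputs to inputs, and the tensor product is disjoint union. A contractible edge stays contractible under both operations, since a directed path cannot leave a factor and return to it. Identities and symmetries are unions of intervals, each with one internal vertex labeled by an identity. The symmetric monoidal axioms hold after contracting these vertices into their neighbors.

Let $\zeta b$ be the list $(b)$, and let $\zeta u$ be a single vertex labeled $u$. The four constraints are single vertices labeled by identities. Each axiom for $\zeta$ compares two trees that contract to the same one-vertex network. Likewise, the tree $u^\zeta$ contracts to one vertex labeled $u$, which proves the last assertion.
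\end{proof}

Every formal morphism for one functor has an $\Sy(G,H)$-network, namely the one obtained by evaluating it at $\zeta$. This network is computable in polynomial time, and its value in any interpretation is the given morphism. Lemma~\ref{lem:contraction} and Proposition~\ref{prop:classifier} give the following.

\begin{cor}\label{cor:networks}
Two parallel formal morphisms for one functor are universally equal if and only if their networks are equivalent.
\end{cor}

\section{Strands}\label{sec:strands}

From now on, \emph{network} means $\Sy(G,H)$-network unless another category is named.

\begin{explanation}
Gluing the cobordisms at the vertices of a network gives an oriented one-manifold, mapped to the graph by edge paths. Its components are the \emph{strands}. A strand is either an arc joining two letters of the boundary objects, or a loop, possibly constant. An ordinary strand is a directed path from an input to an output. A dualizable strand may cross internal edges in either direction, contributing a letter $d$ or $d^*$ accordingly.

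Every such system of strands comes from a network, which is unique up to the order of the letters on internal edges. That order does not affect the equivalence class, because any morphism can be \emph{slid} from one end of an edge to the other: expand it into a bivalent vertex, and then contract on the other side.
\end{explanation}

\begin{defn}
A \emph{loose network} is an unoriented graph with boundary, together with strands, such that
\begin{itemize}
\item all passages of ordinary strands through a given edge have the same direction, and
\item the edges directed in this way form no directed cycle.
\end{itemize}
A \emph{contraction} of loose networks collapses a non-loop internal edge, provided that the result is again a loose network.
\end{defn}

\begin{lem}\label{lem:loose}
Two networks are equivalent if and only if their underlying loose networks are related by contractions and their inverses. Changing a dualizable strand by a homotopy, relative to its endpoints if it is an arc, does not change the equivalence class.
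\end{lem}
\begin{proof}
A contraction of networks is a contraction of loose networks. For the converse, turn a loose network $\Lambda$ into a network $\Lambda^\cup$ by replacing each undirected internal edge $vv'$ by $v\leftarrow c\to v'$, with a new vertex $c$. No directed path passes through a new vertex.

If $\Lambda$ underlies $\Gamma$, then $\Lambda^\cup\sim\Gamma$: for each replaced edge $v\to v'$ of $\Gamma$, contract $c\to v$. Now let $\Lambda/e$ be a contraction of $\Lambda$. If $e$ is directed, it is contractible in $\Lambda^\cup$. If $e=vv'$ is undirected, then no directed path joins $v$ and $v'$ in either direction, so the two edges replacing $e$ can be contracted in turn. In both cases the result is $(\Lambda/e)^\cup$.

Homotopy of edge paths is generated by deleting backtracks. If a strand runs along an edge and immediately returns, the label of the vertex where it turns factors through an evaluation or coevaluation on that edge. Sliding this map to the other end of the edge deletes the backtrack.
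\end{proof}

\section*{Part II: Circuits}

\section{Circuits and their moves}\label{sec:circuits}

In this part all strands are labeled by one ordinary variable $x$. They are distinguished by the letters of the source at which they begin.

\begin{defn}
A \emph{scheme} consists of the following data.
\begin{description}
\item[Wires:] A finite set of wires. Each wire $w$ has a \emph{resident} strand, also denoted $w$.
\item[Register:] An integer $n\ge0$. If $n>0$, three of the wires are indexed by $\ZZ/3$ and called the \emph{register}, and there are three \emph{mobile} strands.
\item[Couplers:] A finite list of couplers. Each coupler $g$ has a set of at least two \emph{tracks}, chosen among the residents, the mobile strands, and the strands created by couplers earlier in the list. It creates a strand $g(s,s')$ for each ordered pair of distinct tracks.
\end{description}
\end{defn}

\begin{defn}
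A \emph{word} contains each coupler exactly once, in any order, together with $n$ letters from $\{t_0,t_1,t_2\}$, called \emph{exchanges}. Its letters are called \emph{gates}. At each gap of the word, including its two ends, the strands are placed on wires as follows.
\begin{itemize}
\item A resident is always on its own wire.
\item The mobile strands start on the register wires, one on each. The exchange $t_i$ interchanges the two that are not on wire $i$.
\item The strand $g(s,s')$ is placed with $s$ before the gate $g$, and with $s'$ after it.
\end{itemize}
The \emph{support} of $t_i$ is $\{i-1,i+1\}$. The \emph{support} of a coupler is the set of wires occupied by its tracks at that gate; the tracks are placed identically on its two sides. A word is a \emph{circuit} if the tracks of each coupler occupy distinct wires at that coupler, and every wire belongs to some support.
\end{defn}

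The placement at a gap depends only on the positions of the mobile strands there and on the set of preceding couplers. By induction along the list of couplers, a strand can pass from one wire to another only at a gate whose support contains both.

\begin{defn}
The network $N(C)$ of a circuit $C$ is formed from one directed interval for each wire. For each gate, in the order of the word, identify one point from each wire of its support to make an internal vertex. The strands follow their placements. Fixed orderings of the wires and strands determine the source and target.
\end{defn}

\begin{defn}
A \emph{move} on a circuit is one of the following.
\begin{description}
\item[Swap:] Interchange two adjacent gates, not both exchanges, whose supports share at most one wire.
\item[Hurwitz move:] Replace adjacent gates $t_it_j$, where $i\ne j$, by $t_{i+k}t_{j+k}$ with $k=\pm1$.
\end{description}
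\end{defn}

The word $t_it_j$ takes the mobile strand on wire $w$ to wire $w+2(j-i)$. Thus Hurwitz moves relate the three factorizations of a $3$-cycle into two transpositions.

\begin{lem}\label{lem:moves}
A move takes a circuit $C$ to a circuit $C'$, and its inverse is a move. The networks $N(C)$ and $N(C')$ are either isomorphic, or become so after contracting the edge between the two gates in each.
\end{lem}
\begin{proof}
Placements before and after the pair of gates are unchanged. It remains to check that tracks stay on distinct wires, and that the union of the two supports and the size of their intersection are unchanged. This is clear for a Hurwitz move.

For a swap, let $h$ be the gate that is earlier in the list of the scheme, counting exchanges as earliest, and let $g$ be the other. The support of $h$ does not depend on where $g$ stands. At most one track of $g$ lies in that support. In passing $h$, this track stays in the support of $h$, and the other tracks of $g$ do not move. The claims follow.
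\end{proof}

Each move therefore induces a homotopy equivalence $N(C)\to N(C')$, which we take to be the identity away from the two gates and the edge between them.

Call a run of consecutive gates a \emph{forest} if these gates, with the pieces of wire joining them, form a graph without cycles. Moves within a forest keep it a forest and preserve which wires it connects. Two gates in a forest share at most one wire, so a coupler can be swapped to any position within the forest.

\begin{lem}[Sorting]\label{lem:sorting}
Let $D$ be a forest in a circuit, and let $L$ and $E$ be sets of wires. Suppose that no strand lies on $L$ just before $D$ and on $E$ just after $D$. Then $L\cap E=\emptyset$, and moves within $D$ transform it into $D_1D_2$, where all supports in $D_1$ avoid $L$ and all supports in $D_2$ avoid $E$.
\end{lem}
\begin{proof}
The residents show that $L\cap E=\emptyset$. We induct on the number of couplers in $D$. Let $p$ and $q$ be the placements before and after $D$.

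Suppose that $D$ contains a coupler $g$. For any tracks $s,s'$ of $g$, some strand goes from $p(s)$ to $q(s')$: it is $g(s,s')$ if $s\ne s'$, and $s$ otherwise. Hence either no $p(s)$ is in $L$, or no $q(s)$ is in $E$. In the first case, swap $g$ to the front to obtain $gD'$. The support of $g$ now avoids $L$. So $g$ brings no strand onto $L$, the hypothesis holds for $D'$, and induction applies. In the second case, swap $g$ to the back and argue symmetrically.

Suppose now that $D$ consists of exchanges. There are at most two, because $D$ is a forest. We may assume that the union of their supports contains some $l\in L$ and some $e\in E$, since otherwise there is nothing to do. A single exchange would carry a strand from $l$ to $e$. So there are two, and their product is a $3$-cycle that does not take $l$ to $e$. If $k$ is the third wire, this cycle is $l\mapsto k\mapsto e\mapsto l$. The hypothesis then gives $k\notin E$ and $k\notin L$. After at most one Hurwitz move, $D$ is the exchange on $\{k,e\}$ followed by the exchange on $\{l,k\}$, as required.
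\end{proof}

\section{Lifting contractions and expansions}\label{sec:lifting}

A chain of contractions and expansions starting at $N(C)$ may pass through networks that do not come from circuits. We follow the chain by keeping a circuit above each of its terms.

\begin{defn}
Let $\Gamma$ be a network with the same source as $N(C)$. A \emph{projection} is a homotopy equivalence $\pi\colon N(C)\to\Gamma$ that sends gates to internal vertices and carries each strand onto the corresponding strand of $\Gamma$, weakly preserving the order along it.
\end{defn}

In particular, by considering the residents, a projection maps each wire onto a directed path from an input to an output.

\begin{lem}\label{lem:lift}
Let $\pi\colon N(C)\to\Gamma$ be a projection, and let $\Gamma'$ be a contraction or expansion of $\Gamma$. There are a sequence of moves from $C$ to a circuit $C'$ and a projection $\pi'\colon N(C')\to\Gamma'$ such that the resulting square of isomorphisms on $H_1$ commutes.
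\end{lem}
\begin{proof}
For a contraction, compose $\pi$ with the quotient map. Suppose instead that $\Gamma'$ expands a vertex $v$ into an edge $v_1\to v_2$.

Order the vertices of $\Gamma$ compatibly with its orientation. Sort the gates by their images, retaining the order of gates with the same image. This interchanges only gates with disjoint supports, so it is achieved by swaps that do not change $N(C)$. The gates over $v$ now form a run $D$. The pieces of wire between them also map to $v$. Since $\pi$ is injective on $H_1$, the run $D$ is a forest.

Let $W_v$ be the set of wires whose images pass through $v$. It contains all supports in $D$. Let $L\subseteq W_v$ consist of the wires entering $v$ by an edge that is attached to $v_2$ in $\Gamma'$. Let $E\subseteq W_v$ consist of those leaving by an edge attached to $v_1$. A strand lying on $L$ before $D$ and on $E$ after $D$ would cross the new edge of $\Gamma'$ backwards, which is impossible. Lemma~\ref{lem:sorting} transforms $D$ into $D_1D_2$. Call the new circuit $C'$.

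Define $\pi'$ to agree with $\pi$ away from the part over $v$, and to send the gates of $D_i$ to $v_i$. On each wire of $W_v$, map the interval over $v$ as follows:
\begin{itemize}
\item to $v_1$, if the wire is in $E$;
\item to $v_2$, if the wire is in $L$;
\item across the new edge, at the gap between $D_1$ and $D_2$, otherwise.
\end{itemize}
These choices are consistent because $D_1$ avoids $L$ and $D_2$ avoids $E$.

The parts of $N(C)$ and $N(C')$ over $v$ are unions of trees connecting the same wires. Collapsing these trees gives the same graph in both cases, and the moves induce the identity on it. The map $\pi$ and the composite of $\pi'$ with $\Gamma'\to\Gamma$ induce the same map from this graph to $\Gamma$. Hence $\pi'$ is a homotopy equivalence and the square on $H_1$ commutes. Finally, $\pi'$ carries each strand to the correct strand, because a directed path from an input to an output of $\Gamma'$ is determined by its image in $\Gamma$.
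\end{proof}

\begin{lem}\label{lem:end}
Let $C$ and $C'$ be circuits of the same scheme, and let $\pi\colon N(C)\to N(C')$ be a projection. Then $C$ and $C'$ differ by swaps of gates with disjoint supports, and $\pi$ is homotopic to the resulting isomorphism.
\end{lem}
\begin{proof}
Because it preserves residents, $\pi$ maps each wire onto the wire of the same name. Thus the support of a gate is contained in the support of its image.

At each gate of $C'$, some strand changes wires. The corresponding strand of $C$ must change wires at a gate above it. So $\pi$ is surjective on gates, and hence bijective, because the circuits have equally many gates. The sum of the sizes of the supports depends only on the scheme, so $\pi$ preserves each support exactly. It preserves the order of the gates on each wire, and is therefore homotopic to an isomorphism of graphs that respects all strands.

A coupler $g$ can be recognized as the first vertex at which $g(s,s')$ separates from $s$, for any two of its tracks. The remaining gates are exchanges, and are determined by their supports. So the isomorphism preserves the names of the gates, and $C$ and $C'$ are two orderings of the vertices of one directed acyclic graph. Such orderings differ by interchanges of consecutive vertices not joined by an edge. These are gates with disjoint supports.
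\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Moves give equivalent networks by Lemma~\ref{lem:moves}. Conversely, given a chain from $N(C)$ to $N(C')$, start with the identity projection of $N(C)$ and apply Lemma~\ref{lem:lift} at each step. Then apply Lemma~\ref{lem:end} to the final projection.
\end{proof}

\section*{Part III: Applications to diagrammatic coherence}

\section{Coherence when all variables have duals}\label{sec:duals}

\begin{defn}\label{defn:hty}
Two parallel networks are \emph{homotopy equivalent} if there are a homotopy equivalence of their graphs, fixing the inputs and outputs, and a bijection of their strands, preserving labels and boundary letters, such that the image of each strand is homotopic to its partner. Homotopies of arcs fix the endpoints, and homotopies of loops are free.
\end{defn}

We use the following extension of Whitehead's algorithm.

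\begin{thm}[{\cite[Section~6]{BV}}]\label{thm:whitehead}
Given two finite lists of finite tuples in a finitely generated free group, one can decide whether some automorphism takes each tuple in the first list to a conjugate of the corresponding tuple in the second, with one conjugating element for each tuple.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(1)]
By Corollary~\ref{cor:networks} we must compare equivalence with homotopy equivalence. Contractions are homotopy equivalences, which gives one implication.

For the other, use Lemma~\ref{lem:loose}. Since $G=\emptyset$, every non-loop internal edge of a loose network can be contracted. We may therefore assume that each component has just one internal vertex, with legs and loop edges attached, and we may treat corresponding components separately. Let $\Pi$ be the free group on the loop edges. An arc $s$ from leg $i$ to leg $j$ reads an element $w_s\in\Pi$, and a closed strand reads a conjugacy class. After matching the loop edges of the two networks, a homotopy equivalence amounts to an automorphism $\phi$ of $\Pi$ and elements $g_i\in\Pi$, one for each leg, such that
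\begin{equation}\label{eq:gauge}
w'_s=g_i^{-1}\phi(w_s)g_j
\end{equation}
for every arc, and such that $\phi$ matches the classes of the closed strands.

A leg, or an end of one loop edge, can be slid around another loop edge $e$. To do this, expand the vertex so that the given end and one end of $e$ lie on a new trivalent vertex, and then contract $e$. Sliding a leg multiplies its element $g_i$ by a generator or its inverse. Sliding the end of a loop edge performs an elementary Nielsen automorphism. Together with permutations and inversions of the loop edges, these generate $\operatorname{Aut}(\Pi)$ \cite[Section~I.4]{LS}. Thus slides realize every change \eqref{eq:gauge}, up to homotopies of the strands. Those homotopies are allowed by Lemma~\ref{lem:loose}.

To decide the condition, try the finitely many matchings of components and closed strands. In each component, choose a spanning forest in the graph whose vertices are the legs and whose edges are the arcs. Slide the legs of both networks so that the arcs in this forest read $1$. Equation \eqref{eq:gauge} then forces $g_i$ to be constant on each tree. What remains is the problem of Theorem~\ref{thm:whitehead}, with one tuple of arcs for each tree and a one-element tuple for each closed strand.
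\end{proof}

\section{Coherence when no variable has a dual}\label{sec:pspace}

\begin{prop}\label{prop:upper}
If $H=\emptyset$, universal equality is decidable in polynomial space.
\end{prop}
\begin{proof}
The \emph{core} of a loose network is obtained by repeatedly pruning univalent internal vertices and then erasing bivalent ones, while retaining at least one internal vertex in each component. Pruned edges carry no strands, and the two edges at a bivalent vertex carry the same strands. Hence passing to the core is a sequence of contractions of loose networks. Contracting an edge either leaves the core unchanged or contracts one edge of the core. By Lemma~\ref{lem:loose}, two networks are therefore equivalent exactly when their cores are joined by a chain of cores.

In each component of a core, either there is only one internal vertex or all internal vertices have valence at least three. So the size of the graph is linearly bounded in terms of its number of legs, number of components, and first Betti number. These are constant along the chain. Each strand is a simple path. Every core in the chain thus has a description of polynomial size, and the chain can be guessed one step at a time. Savitch's theorem, $\mathrm{NPSPACE}=\mathrm{PSPACE}$, completes the proof.
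\end{proof}

The \emph{solution graph} of a Boolean formula has the satisfying assignments as vertices. Two are adjacent if they differ in one variable.

\begin{thm}[{\cite[Lemma~3.6]{GKMP}}]\label{thm:gkmp}
It is PSPACE-complete to decide whether two given solutions of a formula in conjunctive normal form lie in the same component of its solution graph.
\end{thm}

\begin{notn}
To \emph{tie} two couplers, written $g\prec g'$, is to add two new wires and make their residents tracks of both couplers. We then consider only words in which $g$ precedes $g'$. No move reverses this order, because the two supports always share two wires.
\end{notn}

\begin{defn}\label{defn:formula}
Let $\Phi$ be a conjunction of one or more nonempty clauses, none of which mentions a variable twice. Its scheme has $n=0$ and the following couplers.
\begin{itemize}
\item Each Boolean variable $y$ is a coupler, with the residents of two new wires as tracks.
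\item Each occurrence of a literal has a \emph{key} $a$. If the literal is $y$, the key is \emph{positive} and we tie $a\prec y$. If it is $\neg y$, the key is \emph{negative} and we tie $y\prec a$.
\item There is an \emph{origin} $o$, last in the list.
\end{itemize}
For each clause, with keys $a_1,\dots,a_k$ listed in this order, add wires $u_0,\dots,u_k$ and put $s_0=u_0$. Give $a_j$ the further tracks $s_{j-1}$ and $u_j$, and put
\[
s_j=\begin{cases}a_j(u_j,s_{j-1})&\text{if $a_j$ is positive,}\\ a_j(s_{j-1},u_j)&\text{if $a_j$ is negative.}\end{cases}
\]
Give the origin the tracks $s_0$ and $s_k$ from each clause.

A word defines an assignment in which $y$ is \emph{true} if it follows $o$. A positive key is \emph{active} if it follows $o$, and a negative key is \emph{active} if it precedes $o$. By the ties, the literal of an active key is true.

The \emph{block} of $y$ consists of its positive keys, then $y$, then its negative keys, in a fixed order. A \emph{standard word} for an assignment lists the blocks of the false variables, then $o$, then the blocks of the true variables. In it, the keys of all true literals are active.
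\end{defn}

\begin{lem}\label{lem:formula}
The assignment of any circuit satisfies $\Phi$, and a move changes at most one of its values. Standard words for solutions are circuits. Standard words for equal or adjacent solutions are related by swaps.
\end{lem}
\begin{proof}
Consider one clause. The strand $s_j$ always lies on one of $u_0,\dots,u_j$, so the tracks of each key are always on distinct wires. At the origin, $s_k$ lies on $u_j$ for the greatest $j$ such that $a_j$ is active, or on $u_0$ if there is no such $j$. Hence a word is a circuit exactly when each clause has an active key. An assignment changes only when a variable is swapped with $o$. This proves the first two sentences.

For $i<j$, the keys $a_i$ and $a_j$ share at most one wire, since $a_j$ has just one track on $u_0,\dots,u_{j-1}$. Thus different blocks can be swapped past each other. If $a_j$ is adjacent to $o$, they share two wires only when $s_{j-1}$ is on $u_0$ and $s_k$ is on $u_j$ at $o$. This means that $a_j$ is the only active key of its clause.

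Now suppose that two solutions differ only at $y$. Every clause has a true literal not involving $y$, and its key remains active while the block of $y$ is moved. So this block can be swapped past $o$, one letter at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(2)]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, take an instance of Theorem~\ref{thm:gkmp}, and delete repeated literals and tautological clauses. By Lemma~\ref{lem:formula} and Theorem~\ref{thm:circuit}, the two solutions are connected if and only if their standard circuits have equivalent networks. The scheme has linearly many wires, couplers, and tracks, and quadratically many strands. So the formal morphisms $F[N(C)]$ of these circuits can be written down in polynomial time. Apply Corollary~\ref{cor:networks}.
\end{proof}

\section{Controlling the Hurwitz moves}\label{sec:control}

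Fix $n\ge2$. The \emph{register word} of a circuit is the sequence $\tau\in(\ZZ/3)^n$ of indices of its exchanges. Let $\cH$ be the graph whose vertices are all such sequences and whose edges are Hurwitz moves. An edge has \emph{position} $k$ if it changes entries $k$ and $k+1$.

Write $p_k^\tau$ for the placement of the mobile strands after $k$ exchanges. It is a permutation of sign $(-1)^k$. An edge at position $k$ changes $p_k$ and no other $p_j$. We will use that a permutation of three objects is determined by its sign and any one of its values.

Let $R(\tau)$ be the graph formed by the three register wires and the exchanges alone. Each edge of $\cH$, and hence each walk, induces a homotopy equivalence between these graphs. For a circuit $C$ with register word $\tau$, there is an evident map
\[
\iota\colon R(\tau)\to N(C).
\]

\begin{lem}\label{lem:iota}
The map $\iota$ is injective on $H_1$. Up to homotopy, swaps commute with $\iota$, and a Hurwitz move on circuits corresponds under $\iota$ to the same move on register words. The equivalence induced by several Hurwitz moves at one position depends, up to homotopy, only on the first and last register words.
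\end{lem}
\begin{proof}
The map $\iota$ is injective away from finitely many points, so it is injective on one-chains. In each remaining assertion, the two maps being compared agree outside a union of trees around the two gates, and both send those trees into the same union of trees. A path in a tree is determined up to homotopy by its endpoints.
\end{proof}

A sequence of moves from $C$ to itself therefore induces a self-equivalence of $R(\tau)$. The next result says that we can prescribe which ones occur.

\begin{prop}[Control]\label{prop:control}
Let $\cG$ be a finite connected simple graph with base vertex $v_0$, and let $\tau\colon\cG\to\cH$ be a map taking edges to edges. There is a circuit $C$ with register word $\tau(v_0)$ and the following property. Up to homotopy, the self-equivalences of $R(\tau(v_0))$ induced by sequences of moves from $C$ to $C$ are exactly those induced by closed walks in $\cG$ at $v_0$.
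\end{prop}
\begin{proof}
\textbf{Clamps.} For each $k\in\{1,\dots,n-1\}$, mobile strand $m$, and register wire $w$, introduce a coupler $c=c(k,m,w)$, called a \emph{clamp of level $k$}. Its three \emph{targets} are the resident $w$ and the two mobile strands other than $m$. They lie on distinct wires exactly when $m$ lies on $w$.

For each target $s$ of $c$, introduce a new wire $u$ and a coupler $b$, called a \emph{latch}, with tracks $s$ and $u$. Give $c$ the track $b(s,u)$. Say that $c$ is \emph{engaged} if all three of its latches follow it in the word. Its three tracks then lie with its targets. So an engaged clamp in a circuit has two properties:
\begin{enumerate}
\item[(a)] the strand $m$ lies on $w$ at the clamp;
\item[(b)] its support contains the whole register, so it cannot be swapped with an exchange.
\end{enumerate}

\textbf{The formula.} Take Boolean variables $y_v$ for the vertices of $\cG$ and $y_c$ for the clamps. For an assignment, let $V$ be the set of vertices $v$ with $y_v$ true. Call $c(k,m,w)$ \emph{required} if $p_k^{\tau(v)}(m)=w$ for all $v\in V$. Let $\Phi$ express the following condition, using one clause to exclude each assignment that violates it:
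\begin{quote}
$V$ is a single vertex or the two ends of an edge, and $y_c$ is true for every required clamp $c$.
\end{quote}
If $V$ is a vertex, three clamps of each level are required. If $V$ is an edge at position $k$, no clamp of level $k$ is required, and the requirements at other levels are those of either endpoint.

Adjoin the couplers of Definition~\ref{defn:formula} for $\Phi$. Add the ties $c\prec o$ for each clamp, $y_c\prec b$ for each latch $b$ of $c$, and $c\prec c'$ whenever $c$ has lower level than $c'$. Clamps and latches never meet the clause wires, so the assignment of a circuit still satisfies $\Phi$. If $y_c$ is true, the ties force the order $c,o,y_c,b$. Thus every required clamp is engaged.

\textbf{Walks give sequences of moves.} Append the latches of $c$ to the block of $y_c$. Given a solution and a register word $\rho$, a standard word now consists of
\begin{itemize}
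\item the false blocks;
\item the exchanges, with the clamps of level $k$ in a fixed order between exchanges $k$ and $k+1$;
\item the origin, followed by the true blocks.
\end{itemize}
This is a circuit provided that $p_k^\rho(m)=w$ whenever $y_{c(k,m,w)}$ is true.

Two standard circuits with the same register word and equal or adjacent solutions are related by swaps. Indeed, the only encounters on shared wires not covered by Lemma~\ref{lem:formula} involve a latch. A latch has just one register wire in its support, so it shares at most one wire with an exchange, another latch, or a clamp other than its own. When it passes its own clamp, the three targets are on distinct wires, so again only one wire is shared.

Let $C_v$ be a standard circuit with register word $\tau(v)$, with $V=\{v\}$, and with $y_c$ true only for the required clamps. Put $C=C_{v_0}$. For an edge $vv'$ at position $k$, we pass from $C_v$ to $C_{v'}$ as follows.
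\begin{enumerate}
\item Make $y_{v'}$ true, and make the three true clamp variables of level $k$ false.
\item The clamps of level $k$ now avoid the register. Swap exchange $k+1$ past them, perform the Hurwitz move, and swap it back.
\item Make true the three clamp variables of level $k$ required by $v'$, and make $y_v$ false.
\end{enumerate}
Thus every closed walk is realized by moves.

\textbf{Sequences of moves give walks.} Call a level \emph{held} if it has a required clamp. We claim that every circuit reached from $C$ has the following property.
\begin{quote}
$(*)$ For each held level $k$, some required clamp of level $k$ stands between exchanges $k$ and $k+1$, and the mobile strands there are placed by $p_k^{\tau(v)}$, for $v\in V$.
\end{quote}
This holds for $C$. By (b), a swap that leaves $V$ unchanged preserves it. Under $(*)$, a Hurwitz move can occur only at a position that is not held, and so it too preserves $(*)$. Enlarging $V$ from a vertex to an edge only removes one held level.

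It remains to consider a swap that shrinks $V$ from an edge at position $k$ to its endpoint $v$. We must establish $(*)$ at level $k$. In $\tau(v)$, exchanges $k$ and $k+1$ share exactly one wire $w$. Let $m$ be the mobile strand with $p_k^{\tau(v)}(m)=w$. Both exchanges move $m$, so
\begin{equation}\label{eq:notw}
p_{k-1}^{\tau(v)}(m)\ne w\quad\text{and}\quad p_{k+1}^{\tau(v)}(m)\ne w.
\end{equation}
In the actual circuit, the placements after $k-1$ and $k+1$ exchanges are $p_{k-1}^{\tau(v)}$ and $p_{k+1}^{\tau(v)}$. This follows from $(*)$ at the neighboring levels, or from the fact that $p_0$ and $p_n$ never change.

The clamp $c(k,m,w)$ is now required, hence engaged. By its ties and $(*)$ at the neighboring levels, the number of exchanges preceding it is $k-1$, $k$, or $k+1$. Property (a) and \eqref{eq:notw} exclude the first and last possibilities. So the clamp stands in the correct place, and the actual placement there takes $m$ to $w$. That placement has the same sign as $p_k^{\tau(v)}$, and therefore equals it. This proves $(*)$.

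By $(*)$, the register word is $\tau(v)$ whenever $V=\{v\}$. Hurwitz moves occur only while $V$ is an edge, and only at the position of that edge. Along a sequence of moves from $C$ to $C$, the successive singleton values of $V$ trace a closed walk in $\cG$, after omitting consecutive repetitions. By Lemma~\ref{lem:iota}, this walk induces the same self-equivalence as the sequence of moves.
\end{proof}

\section{Undecidability}\label{sec:undec}

We use the following two classical results.

\begin{thm}[{\cite{Sa}}]\label{thm:sanov}
The matrices $X=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup of $\mathrm{SL}_2(\ZZ)$. Its elements have diagonal entries congruent to $1$ modulo $4$ and even off-diagonal entries.
\end{thm}

\begin{thm}[{\cite{Mi}; see \cite[Section~IV.4]{LS}}]\label{thm:mihailova}
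If $P$ is free of rank two, then $P\times P$ has a finitely generated subgroup $M$ whose membership problem is undecidable.
\end{thm}

Take $n=8$ and $\tau_0=(1,2,1,2,1,2,1,2)$, and write $R=R(\tau_0)$.

\begin{lem}\label{lem:monodromy}
There are a free group $P$ of rank two, a homomorphism $g\mapsto\phi_g$ from $P\times P$ to the group of homotopy classes of self-equivalences of $R$, and a class $z\in H_1R$, with the following properties.
\begin{enumerate}
\item Each $\phi_g$ is induced by a closed walk in $\cH$ at $\tau_0$, computable from a word for $g$.
\item If $\phi_g z=\pm\phi_h z$, then $g=h$.
\end{enumerate}
\end{lem}
\begin{proof}
A one-cycle in $R(\tau)$ has, at each gap, a vector of coefficients in $\ZZ^3$, one for each wire. This vector vanishes at both ends. At $t_i$ it jumps by a multiple of $r_i=e_{i+1}-e_{i-1}$. Therefore
\[
H_1R(\tau)=\Bigl\{(a_1,\dots,a_n)\in\ZZ^n:\ \sum_k a_kr_{\tau_k}=0\Bigr\}.
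\]
A Hurwitz move preserves the sum of the two jumps concerned. This determines its action, because any two of the $r_i$ are independent. Using $r_0+r_1+r_2=0$, we compute the effect of a closed walk on three consecutive entries:
\[
\begin{array}{c|c}
\text{indices}&\text{coefficients}\\\hline
(1,2,1)&(a,\ b,\ c)\\
(1,0,2)&(a,\ -c,\ b-c)\\
(2,1,2)&(c,\ a+c,\ b-c)\\
(2,0,1)&(c,\ c-b,\ a+2c-b)\\
(1,2,1)&(b-c,\ b,\ a+2c-b).
\end{array}
\]
The same table holds with the indices $1$ and $2$ interchanged.

The cycles supported on a stretch $(1,2,1,2)$ have coefficients $(a,b,-a,-b)$, and form a copy of $\ZZ^2$. Applied to the first three entries, the walk acts by $(a,b)\mapsto(a+b,b)$. Its counterpart on the last three acts by $(a,b)\mapsto(a,b-a)$. These two maps generate $\mathrm{SL}_2(\ZZ)$.

Let $P=\langle Y,XYX^{-1}\rangle$, which is free of rank two. By Theorem~\ref{thm:sanov}, an element of $P$ taking $(1,0)$ to $\pm(1,0)$ is a power of $X$. Its exponent sum in $X$ is zero, so it is the identity.

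Choose closed walks on the first four entries of $\tau_0$ realizing the two generators of $P$, and copy them on the last four entries. The equivalences induced on the two halves of $R$ commute, since each preserves its own half and is the identity on the other. Freeness of $P$ then gives a homomorphism $\phi$ satisfying (1). It induces the standard action of $P\times P$ on $\ZZ^2\oplus\ZZ^2\subseteq H_1R$. The class $z=((1,0),(1,0))$ satisfies (2).
\end{proof}

Fix $M\le P\times P$ as in Theorem~\ref{thm:mihailova}. Let $\cG$ be a wedge of polygons, mapped to $\cH$ along the closed walks for a finite set of nontrivial generators of $M$. Proposition~\ref{prop:control} gives a circuit $C$ such that
\begin{equation}\label{eq:M}
\text{the sequences of moves from $C$ to $C$ induce exactly the $\phi_h$ with $h\in M$.}
\end{equation}
Choose a loop $\gamma$ in the connected graph $R$ representing $z$.

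\begin{defn}
For a word representing $g\in P\times P$, let $\Gamma_g$ be $N(C)$ with one additional closed strand. This strand follows the reduced loop homotopic to $\iota\phi_g(\gamma)$ and is labeled by a dualizable variable $d$.
\end{defn}

The networks $\Gamma_g$ are parallel and computable from $g$. We distinguish them in a model where $d$ is a Frobenius algebra, so that the same model will serve for endofunctors.

Let $\Csp$ be the category of finite ordinals and isomorphism classes of cospans, under disjoint union. Its one-element set $*$ is a commutative Frobenius algebra, whose four structure maps are the cospans with one-element apex. Put
\[
B=\Sy(\{x\},\emptyset)\times\Csp\quad\text{and}\quad J=(I,*).
\]
Let $\Gamma_g^B$ be the $B$-network obtained from $\Gamma_g$ by interpreting $x$ as $(x,\emptyset)$ and $d$ as the self-dual object $J$.

\begin{prop}\label{prop:reduction}
The following are equivalent:
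\[
\text{\textup{(i)} } g\in M;\qquad
\text{\textup{(ii)} } \Gamma_g\sim\Gamma_1;\qquad
\text{\textup{(iii)} } \Gamma_g^B\sim\Gamma_1^B.
\]
\end{prop}
\begin{proof}
Suppose $g\in M$. By \eqref{eq:M}, some sequence of moves from $C$ to $C$ induces $\phi_g$. Carry the closed strand of $\Gamma_1$ along the corresponding contractions and expansions. This is possible because a dualizable strand may cross a new edge in either direction. By Lemma~\ref{lem:iota}, the final loop is homotopic to $\iota\phi_g(\gamma)$. Lemma~\ref{lem:loose} gives (ii). Interpreting the labels in $B$ shows that (ii) implies (iii).

For any $B$-network $\Gamma$, the $\Csp$-components of its labels define a graph $\widetilde\Gamma$ mapping to $\Gamma$. Above an edge there is one edge for each element of its label. Above an internal vertex there is one vertex for each element of the apex of its cospan, and the maps of the cospan give the attachments. The edges above legs have free ends. Let
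\[
Z(\Gamma)=\operatorname{im}\bigl(H_1\widetilde\Gamma\to H_1\Gamma\bigr).
\]
Cospans compose by pushout. Contracting an edge of $\Gamma$ therefore collapses each connected component of its preimage in $\widetilde\Gamma$ to a point. Such a collapse is surjective on $H_1$. Hence the isomorphisms induced by contractions and expansions preserve $Z$.

For $\Gamma_g^B$, the graph above it is a circle, mapped along the closed strand. So $Z(\Gamma_g^B)$ is generated by $\iota\phi_gz$.

Now assume (iii). Forgetting the $\Csp$-components gives a chain from $N(C)$ to itself whose action on $H_1$ takes $\iota z$ to $\pm\iota\phi_gz$. By Theorem~\ref{thm:circuit}, a sequence of moves has the same action. By \eqref{eq:M} and Lemma~\ref{lem:iota}, we have $\phi_hz=\pm\phi_gz$ for some $h\in M$. Lemma~\ref{lem:monodromy} gives $g=h$, proving (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(3)]
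By Corollary~\ref{cor:networks} and Proposition~\ref{prop:reduction}, the formal morphisms $F[\Gamma_g]$ and $F[\Gamma_1]$ are universally equal exactly when $g\in M$. This is undecidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
In $F[\Gamma_g]$, replace both $d$ and $d^*$ by $F(I)$, and replace coevaluation and evaluation by $\delta\eta$ and $\varepsilon\mu$. The result $f_g$ is a formal morphism for an endofunctor, in the single variable $x$. If $g\in M$, then $f_g$ and $f_1$ are universally equal by Proposition~\ref{prop:reduction} and Lemma~\ref{lem:contraction}.

For the converse, consider the endofunctor
\[
F\colon B\times\Q B\to B\times\Q B,\qquad F(b,q)=(J,\zeta b).
\]
Its first component is constant at a commutative Frobenius algebra, and its second is the projection to $B$ followed by $\zeta$. Thus $F$ is a Frobenius functor. Interpret $x$ as $((x,\emptyset),I)$. The projection to $B$ takes $F(I)$, with its self-duality, to $J$. So the second component of $f_g$ is $\zeta[\Gamma_g^B]$, which is the class of $\Gamma_g^B$ by Proposition~\ref{prop:classifier}. If $f_g=f_1$ in this interpretation, then $g\in M$ by Proposition~\ref{prop:reduction}.

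Hence an algorithm deciding universal equality with the fixed morphism $f_1$ would decide membership in $M$.
\end{proof}

\section{Example and non-example via two transpositions}\label{sec:example}

The network of each composite around \eqref{eq:square} has two internal vertices joined by two edges. One edge carries $c$ and the other carries $c'$.

\begin{example}[With duals]
Suppose that all six variables are dualizable. In each loose network, contract the edge carrying $c$. One loop edge remains, so each strand reads an integer.
\[
\begin{array}{l|cccccc}
&a&b&c&a'&b'&c'\\\hline
\text{input}&1&1&1&2&2&2\\
\text{output}&2&2&1&1&1&2\\\hline
\text{top-right composite}&1&0&0&0&1&1\\
\text{left-bottom composite}&0&1&0&1&0&1
\end{array}
\]
The last row is obtained from the preceding one by changing signs, adding $1$ for each strand starting at input $2$, and adding $1$ for each strand ending at output $2$. This is an instance of \eqref{eq:gauge}. The square therefore commutes by Theorem~\ref{thm:main2}(1).
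\end{example}

\begin{nonexample}[Without duals]
Take the scheme with two wires $c,c'$, no register, and two couplers $g,h$, each having the residents $c,c'$ as its tracks. Put
\[
a=g(c,c'),\qquad a'=g(c',c),\qquad b=h(c,c'),\qquad b'=h(c',c).
\]
The two composites have networks $N(gh)$ and $N(hg)$. The couplers share two wires, so neither circuit admits a move. By Theorem~\ref{thm:circuit}, the networks are inequivalent. Thus \eqref{eq:square} fails to commute for the Frobenius functor $\zeta$ on $\Sy(\{x\},\emptyset)$, with all six objects equal to $x$.
\end{nonexample}

\end{document}
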